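\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{expl}[theorem]{Example}

\DeclareMathOperator{\median}{median}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\Z}{{\mathbb Z}}

\title[Median-Closed CSPs over the Integers]{A complexity dichotomy for median-closed \\ semilinear constraints over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{semilinear} subsets of $\Z^k$ are those definable in Presburger arithmetic. We classify the complexity of the constraint satisfaction problem (CSP) for all finite semilinear languages over $\Z$ that contain $x \leq y$, $y=x+1$, and $x=0$, and are preserved by \emph{medians}. Over the rationals all median-closed semilinear languages are tractable. Over the integers the answer is arithmetic: the CSP is NP-complete if the slopes of the relations generate both $p/q$ and $q/p$ for some coprime $p,q>1$, and it is in P otherwise. The analysis of the algorithm uses Baker's theorem on linear forms in logarithms. We deduce a P versus NP-complete dichotomy for \emph{all} finite semilinear extensions of the integer constraints $\pm x \pm y \leq c$. For example, integer feasibility with two variables per inequality, where the absolute values of the coefficients come from a fixed finite set containing $1$, is in P if this set consists of powers of one integer, and is NP-complete otherwise.
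\end{abstract}

\section{Introduction}
Deciding whether a system of linear inequalities has an integer solution is a basic NP-complete problem. Lagarias~\cite{Lagarias} showed that it stays NP-complete with two variables per inequality (TVPI), although such systems have strongly polynomial algorithms over the rationals~\cite{Megiddo,HochbaumNaor}. The integer problem is in P if all coefficients are $\pm 1$ (so-called UTVPI constraints~\cite{JMSY}), and also for two-variable equations together with bounds~\cite{BNO}. These results leave a wide gap. The reduction of Lagarias uses more and more primes as the instance grows. The algorithms for general coefficients are polynomial in the \emph{range} of the variables~\cite{HochbaumNaor,BarYehudaRawitz}, or require bounded subdeterminants~\cite{FJWY}, and the single constraint $y=2x$ suffices to make both quantities exponential.

It is therefore natural to ask which relations can be added to difference constraints, or to UTVPI constraints, without losing tractability over $\Z$. Over ${\mathbb Q}$, Bodirsky and Mamino~\cite{Median} proved that the semilinear relations preserved by the median operation form a maximal tractable class, which contains all TVPI constraints. Their work belongs to a programme of classifying constraint languages over numeric domains~\cite{Survey}. For the integers, this programme has produced dichotomies for the languages definable in $(\Z;<)$~\cite{DiscreteTemporal} and for the languages that are definable in $(\Z;+,1)$ and contain addition~\cite{Diophantine}; see also~\cite{JonssonLoow,Pieper}. These two classifications do not cover languages that combine order with scaling. We do not know of an earlier result that settles even the language consisting of $x \leq y$, $y=x+1$, and $y=2x$.

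In this paper we classify all median-closed semilinear expansions of
$$\Gamma_0 := (\Z;\ x \leq y,\ y=x+1,\ x=0).$$
The rates at which the relations of a language propagate large bounds form a labelled graph with two vertices, the \emph{slope graph}. We call this graph \emph{harmonic} if it does not generate both $p/q$ and $q/p$ for any coprime $p,q>1$. The CSP is in P if the slope graph is harmonic, and NP-complete otherwise (Theorem~\ref{thm:dichotomy}). The following median-closed examples show how sensitive the boundary is.
\begin{center}
\begin{tabular}{ll}
Relations added to $\Gamma_0$ & Complexity \\ \hline
$y=2x$, \ $x+y=0$ & in P \\
$y=6x$, \ $x \equiv 0 \pmod 5$ & in P \\
$y=2x$, \ $y=3x$ & NP-complete \\
$2y=3x$ & NP-complete \\
$y=2x$, \ $y \geq 3x$ & in P \\
$y=2x$, \ $y \geq 3x$, \ $x+y=0$ & NP-complete
\end{tabular}
\end{center}
Over a finite domain a majority polymorphism always gives tractability~\cite{CCC}. The table shows that this principle fails for finite languages in Presburger arithmetic.

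The classification reaches beyond median-closed languages. An expansion of $\Gamma_0$ that is preserved by none of $\median$, $\min$, and $\max$ has an NP-hard CSP. Since the relation $x+y=0$ is preserved by neither $\min$ nor $\max$, we obtain a dichotomy for \emph{all} semilinear extensions of UTVPI (Corollary~\ref{cor:utvpi}), and a dichotomy for integer TVPI by the set of coefficients (Corollary~\ref{cor:coefficients}). If all slopes are powers of one fixed integer, the algorithm also accepts coefficients and constants in binary, together with the disjunctive constraints of~\cite{Median} (Theorem~\ref{thm:bends}).

Our algorithm is an accelerated form of bound propagation. Along cycles whose slopes multiply to $1$, propagation can take exponentially many steps. In the harmonic case the rounding on these cycles takes place on grids that almost divide one another, and we can compute its effect by elimination. For the other cycles, Baker's theorem keeps the product of the slopes far enough from $1$ to bound the number of rounds. Divisibility of the moduli has been exploited before for mixing sets~\cite{Mixing} and for simultaneous congruences with interval remainders~\cite{Fuzzy}. The passage to monotone systems follows~\cite{HMNT}, and the way we choose among bounds goes back to a 2-SAT algorithm~\cite{EIS}; see also~\cite{BarYehudaRawitz}.

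\medskip
{\bf Outline.} Section~\ref{sect:csps} recalls CSPs and polymorphisms. Section~\ref{sect:syntax} describes the median-closed relations and defines the slope graph. Section~\ref{sect:harmonic} solves monotone linear systems with harmonic slopes, and Section~\ref{sect:alg} reduces the general problem to this case. Section~\ref{sect:hard} contains the hardness proofs and the dichotomies. Section~\ref{sect:open} lists what remains open.

\section{Constraint Satisfaction Problems}
\label{sect:csps}
All structures in this paper have domain $\Z$ and finitely many relations. An instance of $\Csp(\Gamma)$ is a conjunction of atomic formulas, and the question is whether it is satisfiable in $\Gamma$. A relation is \emph{semilinear} if it is first-order definable in $(\Z;+,\leq,0,1)$, or equivalently, if it is a Boolean combination of linear inequalities and congruences. A structure is semilinear if its relations are.

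A system of linear inequalities with an integer solution has one of polynomial bit size~\cite{GathenSieveking}. By selecting satisfied disjuncts, we get the same bound for the instances of $\Csp(\Gamma)$ when $\Gamma$ is semilinear. In particular, $\Csp(\Gamma)$ is in NP.

\subsection{Primitive Positive Definitions}
A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of atomic formulas. Adding such a relation to $\Gamma$ gives a polynomial-time equivalent CSP. For each fixed integer $c$, the relations $x \leq y+c$, $x \leq c$, and $x \geq c$ are pp-definable in $\Gamma_0$.

\subsection{Median Polymorphisms}
An operation on $\Z$ \emph{preserves} a relation $R$ if applying it componentwise to tuples from $R$ gives a tuple from $R$. It is a \emph{polymorphism} of $\Gamma$ if it preserves all relations of $\Gamma$. We say \emph{median-closed} for `preserved by the ternary operation $\median$'.

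A \emph{bound} is a condition $x_i \leq c$ or $x_i \geq c$. The median of three tuples satisfies a bound if and only if at least two of the three do. This gives the following version of a standard property of majority operations~\cite{CCC}.

\begin{lemma}\label{lem:helly}
Let $R$ be median-closed and consider a non-empty finite family of bounds. If any two of them are satisfied by a common tuple of $R$, then all of them are.
\end{lemma}
\begin{proof}
Use induction on the size of the family. If it has at least three members, omit three of them, one at a time, and take the median of the three resulting tuples.
\end{proof}

\section{Semilinear Relations}
\label{sect:syntax}

\subsection{Propagation Functions}
A \emph{signed coordinate} of $\Z^k$ is a map $X \colon r \mapsto \sigma r_i$, where $\sigma \in \{+,-\}$ is the \emph{sign} of $X$. For $R \subseteq \Z^k$ and signed coordinates $X,Y$, not necessarily distinct, we define the \emph{propagation function}
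$$f_{X,Y}(\alpha) := \inf \{Y(r) \mid r \in R,\ X(r) \geq \alpha\} \in \Z \cup \{-\infty,+\infty\}.$$
It is non-decreasing. For integers $\alpha,\beta$ we have
\begin{equation}\label{eq:dual}
f_{X,Y}(\alpha) \leq \beta \quad \Longleftrightarrow \quad f_{-Y,-X}(-\beta) \leq -\alpha,
\end{equation}
since both sides say that some $r \in R$ has $X(r) \geq \alpha$ and $Y(r) \leq \beta$. For the same reason, if $X$ and $Y$ have signs $\sigma$ and $\tau$, then the relation $\tau y \geq f_{X,Y}(\sigma x)$ is pp-definable from $R$ and $\leq$.

The next statement corresponds to the syntactic description over ${\mathbb Q}$ in~\cite{Median}.

\begin{proposition}\label{prop:syntax}
If $R \subseteq \Z^k$ is median-closed, then $t \in R$ if and only if $Y(t) \geq f_{X,Y}(X(t))$ for all signed coordinates $X,Y$.
\end{proposition}
\begin{proof}
The condition says that any two of the bounds $x_i \leq t_i$ and $x_i \geq t_i$, for $i \leq k$, are satisfied by a common tuple of $R$. Apply Lemma~\ref{lem:helly}.
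\end{proof}

Suppose now that $R$ is semilinear. Then a propagation function $f$ is definable in Presburger arithmetic, so for large arguments it is either infinite or affine on each residue class modulo some number. Since $f$ is monotone, it is either eventually constant (possibly infinite), or there are positive integers $P,Q$ with
$$f(\alpha+P) = f(\alpha)+Q$$
for all large $\alpha$. In the second case we call $Q/P$ the \emph{slope of $f$ at $+\infty$}. The slope at $-\infty$ is defined in the same way. By~\eqref{eq:dual}, if $f_{X,Y}$ has slope $\lambda$ at $-\infty$, then $f_{-Y,-X}$ has slope $1/\lambda$ at $+\infty$, and conversely.

\subsection{Slope Graphs}
Let $H$ be a finite directed graph whose arcs are labelled by positive rationals; loops and parallel arcs are allowed. The \emph{gain} $\lambda(W)$ of a walk $W$ is the product of its labels. The empty walk has gain $1$.

\begin{definition}
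The graph $H$ is \emph{harmonic} if, whenever two closed walks at the same vertex have gains $\lambda$ and $1/\lambda$, one of these two numbers is an integer.
\end{definition}

\begin{definition}
The \emph{slope graph} $H(\Gamma)$ of a semilinear structure $\Gamma$ has the vertices $+$ and $-$. For each relation of $\Gamma$ and each of its propagation functions $f_{X,Y}$ that has a slope $\lambda$ at $+\infty$, there is an arc with label $\lambda$ from the sign of $X$ to the sign of $Y$.
\end{definition}

\begin{expl}
The relation $y=2x$ contributes loops with labels $2$ and $1/2$ at both vertices. The relation $y \geq 3x$ contributes a loop with label $3$ at $+$ and a loop with label $1/3$ at $-$. Apart from these there are only loops with label $1$, so the graph is harmonic. The relation $x+y=0$ joins the two vertices in both directions by arcs with label $1$. After it is added, there are closed walks at $+$ with gains $3/2$ and $2/3$.
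\end{expl}

\section{Monotone Systems with Harmonic Slopes}
\label{sect:harmonic}
A \emph{monotone system} is a finite directed graph on a set $V$ in which every arc $e$ carries a non-decreasing function $f_e \colon \Z \to \Z \cup \{-\infty,+\infty\}$. A \emph{solution} is a vector $y \in \Z^V$ with $y_w \geq f_e(y_v)$ for each arc $e$ from $v$ to $w$. The solutions are preserved by $\min$. They are also preserved by $\median$: among three solutions, two have a $v$-coordinate that is at least the median value $\alpha$, and these two have a $w$-coordinate that is at least $f_e(\alpha)$. Vectors are compared componentwise, and $[l,u]$ is the box of all integer vectors between $l$ and $u$.

Throughout this section $H$ is a fixed harmonic graph. An \emph{$H$-system} is a monotone system together with a homomorphism to $H$, such that
$$f_e(\alpha) = \lceil \lambda_e \alpha + c_e \rceil,$$
where $\lambda_e$ is the label of the image of $e$ and $c_e$ is a rational number given in binary. In other words, the arc $e$ stands for the inequality $y_w \geq \lambda_e y_v + c_e$. For a walk $W$ we write $f_W$ for the composition of the functions along $W$. The aim of the section is to decide whether an $H$-system has a solution in a given box.

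\subsection{Balanced Walks}
An arc of $H$ is \emph{balanced} if it lies on a closed walk of gain $1$. An arc of an $H$-system is balanced if its image is, and a walk is balanced if all its arcs are. A \emph{component} of $H$ is a connected component of the graph obtained by deleting the unbalanced arcs.

\begin{lemma}\label{lem:gains}
Let $C$ be a component of $H$ and let $G_C$ be the set of gains of the balanced walks in $C$. Then $G_C$ is closed under reciprocals, and $G_C = \{\rho b^k \mid \rho \in F,\ k \in \Z\}$ for a finite set $F$ and an integer $b \geq 1$. Consequently, there is a positive integer $M$, depending only on $H$, such that $Mg/g' \in \Z$ whenever $g \geq g'$ belong to the same set $G_C$.
\end{lemma}
\begin{proof}
If a balanced arc is removed from a closed walk of gain $1$, what remains is a balanced walk in the opposite direction with the reciprocal gain. Hence every balanced walk has such a reverse. In particular, $C$ is strongly connected, and the gains of the closed balanced walks at a fixed vertex $t$ form a group.

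Since $H$ is harmonic, the elements of this group that are at least $1$ are integers. If the group is trivial put $b=1$; otherwise let $b$ be its least element above $1$. Then the group is $\{b^k \mid k \in \Z\}$. Fix balanced walks from $t$ to each vertex of $C$, and reverses of them. Using these we see that the gains of the balanced walks between two given vertices form a coset of the group. This gives $F$. Finally, if $b>1$ and $(\rho/\rho')b^k \geq 1$, then $k$ is bounded from below, which gives $M$.
\end{proof}

Balanced walks may be exponentially long in what follows. The point of the next lemma is that their rounding errors do not depend on their length. Let $\mu(W)$ be the largest gain of a final segment of $W$, the empty segment included.

\begin{lemma}\label{lem:error}
Let $W$ be a concatenation of $j$ walks, each of which is balanced or a single arc. Then for all $\alpha,\alpha' \in \Z$
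$$\big| f_W(\alpha) - f_W(\alpha') - \lambda(W)(\alpha-\alpha') \big| \leq j M \mu(W).$$
\end{lemma}
\begin{proof}
For a single arc the error is at most $1$. Suppose that $W$ is balanced, let $g$ be the least gain of an initial segment, and put $P := M/g$. By Lemma~\ref{lem:gains}, the product of $P$ with the gain of any initial segment, including the empty one, is an integer. Therefore $f_W(\alpha+P) = f_W(\alpha) + \lambda(W)P$. Since $f_W$ is monotone, the error is at most $\lambda(W)P = M\mu(W)$. In a concatenation, the error of each part is multiplied by the gain of the later parts, so each part contributes at most $M\mu(W)$.
\end{proof}

\subsection{Difference Constraints on Grids}
\begin{lemma}\label{lem:grids}
Let $m_1,\dots,m_n$ be positive rationals with $Mm_j/m_i \in \Z$ for all $i \leq j$. Consider constraints of the form $y_j \geq y_i + c$, together with a constraint $y_j \geq c$ for every $j$. The least solution with $y_j \in m_j\Z \cup \{+\infty\}$ for all $j$ can be computed in polynomial time.
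\end{lemma}
\begin{proof}
We use the scheme of Floyd and Warshall. After scaling, all given numbers are integers. View the constraints as arcs, and let the lower bounds be arcs from a new vertex $n+1$ with value $0$. A walk transforms a starting value by adding the constants on its arcs and rounding up to $m_h\Z$ at each \emph{inner} vertex $h$. For $k<i$ and $\alpha \in m_i\Z$, let $F^k_{ij}(\alpha)$ be the supremum of the values obtained from $\alpha$ along the non-empty walks from $i$ to $j$ whose inner vertices are at most $k$. For $i=n+1$ we only consider $\alpha=0$. The least solution arises by rounding $F^n_{n+1,j}(0)$ up to $m_j\Z$.

For $k < i \leq n$ the number $Mm_i$ is a multiple of $m_1,\dots,m_k$. Hence
$$F^k_{ij}(\alpha + Mm_i) = F^k_{ij}(\alpha) + Mm_i,$$
and $F^k_{ij}$ can be stored as a table with $M$ entries. Let $C_k(\beta)$ be the least $\gamma \in m_k\Z$ with $\gamma \geq \beta$ and $F^{k-1}_{kk}(\gamma) \leq \gamma$, and let it be $+\infty$ if there is none. By periodicity only $M$ candidates have to be tested. If we start from $\beta$, round, and keep returning to $k$ along improving walks, then the value increases until it reaches $C_k(\beta)$; by monotonicity it never passes this number. Therefore
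$$F^k_{ij}(\alpha) = \max \Big( F^{k-1}_{ij}(\alpha),\ F^{k-1}_{kj}\big(C_k(F^{k-1}_{ik}(\alpha))\big) \Big).$$
Here all functions send $-\infty$ to $-\infty$ and $+\infty$ to $+\infty$, except that $F^{k-1}_{kj}$ is constantly $-\infty$ if there is no walk of the required kind. If the finite values of $|F^{k-1}_{ij}(\alpha)-\alpha|$ are at most $d$, then those of $|F^{k}_{ij}(\alpha)-\alpha|$ are at most $2d+Mm_k$. So all numbers have polynomial size.
\end{proof}

\subsection{Accelerated Propagation}
Consider an $H$-system with $n$ vertices and a non-empty box $[l,u]$. Choose the least $K \geq 2$ with $u_v-l_v < 2^K$ for all $v$. A balanced walk is \emph{narrow} if all its segments have gains in $[2^{-K},2^K]$. A \emph{step} is a narrow walk (possibly empty) or a single arc. Every segment of a step is a step. Define $x^0 := l$ and
$$x^t_w := \sup \{ f_W(x^{t-1}_v) \mid W \text{ is a step from some vertex } v \text{ to } w\}.$$
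We stop as soon as $x^t \not\leq u$. The vectors $x^t$ are non-decreasing in $t$, and they lie below every solution $y \geq l$. If $x^t = x^{t-1}$, then $x^t$ is the least such solution.

\begin{lemma}\label{lem:round}
The vector $x^t$ can be computed from $x^{t-1} \in [l,u]$ in polynomial time.
\end{lemma}
\begin{proof}
Single arcs are evaluated directly. For the narrow walks we treat each component $C$ of $H$ separately. Take a copy $(v,g)$ of each vertex $v$ over $C$ for each $g \in G_C \cap [1,2^K]$. There are $O(K)$ such numbers $g$, each with $O(K)$ bits. For a balanced arc $e$ from $v$ to $w$, join $(v,g)$ to $(w,g\lambda_e)$ whenever both copies exist.

Every walk in the new graph projects to a narrow walk. Conversely, every narrow walk lifts: let $g$ be the gain of the current initial segment divided by the least gain of an initial segment. This number lies in $G_C \cap [1,2^K]$ by Lemma~\ref{lem:gains}.

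Give each copy $(v,g)$ the lower bound $x^{t-1}_v$, and divide its variable by $g$. The variable then ranges over $g^{-1}\Z$, and all arcs become difference constraints. By Lemma~\ref{lem:gains} the grid sizes, in increasing order, satisfy the hypothesis of Lemma~\ref{lem:grids}. We compute the least solution, undo the division, and take the maximum over the copies of each vertex.
\end{proof}

To bound the number of rounds we need one result from number theory.

\begin{theorem}[Baker; see {\cite[Theorem 3.1]{Baker}}]\label{thm:baker}
For every finite set of primes there is a constant $\kappa_0$ with the following property. If $\lambda \neq 1$ is a product of powers of these primes whose integer exponents have absolute value at most $E$, where $E \geq 2$, then $|\ln \lambda| \geq E^{-\kappa_0}$.
\end{theorem}

By Lemma~\ref{lem:gains}, the gain of a step is a product of powers of fixed primes with exponents $O(K)$, regardless of the length of the step. So there is a positive integer $\kappa$, depending only on $H$, such that
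\begin{equation}\label{eq:baker}
|\ln \lambda(W)| \geq (jK)^{-\kappa} \qquad \text{if $W$ consists of at most $j$ steps and } \lambda(W) \neq 1.
\end{equation}
Put
$$N := (8nK)^{\kappa+1}, \qquad D := (N+1)M\big(1+(NK)^{\kappa}\big).$$

\begin{lemma}\label{lem:convergence}
Suppose that the system has a solution in $[l,u]$. If $x^T \neq x^{T-1}$, then $T \leq 9nND$.
\end{lemma}
\begin{proof}
Let $y$ be a solution in $[l,u]$. All values $x^t_v$ are at most $y_v$, so the suprema in their definition are attained. Tracing an improvement in round $T$ backwards, we find vertices $v_0,\dots,v_T$ and steps $W_t$ from $v_{t-1}$ to $v_t$ such that
$$x^t_{v_t} = f_{W_t}(x^{t-1}_{v_{t-1}}) > x^{t-1}_{v_t} \qquad (1 \leq t \leq T).$$
Indeed, if the value at $v_{t-1}$ had not improved in round $t-1$, then $W_t$ would have produced its value one round earlier. For the same reason,
\begin{equation}\label{eq:nomerge}
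W_tW_{t+1} \text{ is never a step.}
\end{equation}

Propagating $l_{v_0}$ along $W_1 \cdots W_T$ attaches a value $\beta$ to each occurrence of a vertex $z$ on this walk. We call $(z,\beta)$ a \emph{visit}. If the visit belongs to $W_t$ and $t \geq 2$, then
\begin{equation}\label{eq:visit}
x^{t-2}_z < \beta \leq x^t_z.
\end{equation}
The upper bound holds since the part of $W_t$ before the visit is a step. If the lower bound failed, the part after the visit would produce the value $x^t_{v_t}$ already in round $t-1$. Call the visit \emph{special} if $\beta \leq x^N_z + D$ or $\beta \geq y_z - D$.

\medskip
{\bf Claim.} Every block of $N$ consecutive steps $W_t$ with $t \geq N+2$ contains a special visit.

\medskip
\emph{Case 1: the block has a segment $U$ with gain less than $2^{-K}$.} Cut $U$ off where the gain of its initial segments is least. Then $\mu(U)=1$, and the gain is still less than $2^{-K}$. Let $U$ lead from the visit $(z',\beta')$ to the visit $(z,\beta)$. Since $U$ consists of at most $N$ steps, Lemma~\ref{lem:error} gives
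$$x^N_z \geq f_U(l_{z'}) \geq \beta - \lambda(U)(\beta'-l_{z'}) - NM \geq \beta - 1 - NM.$$
So $(z,\beta)$ is special.

\emph{Case 2: the block has a segment $U$ with gain more than $2^K$.} Let $U$ start where the gain of its initial segments is least. Then $\mu(U) = \lambda(U) > 2^K$. If $U$ leads from $(z,\beta)$ to $(z',\beta')$, then
$$2^K > y_{z'} - \beta' \geq f_U(y_z) - f_U(\beta) \geq \lambda(U)(y_z - \beta - NM).$$
Hence $y_z - \beta \leq NM+1$, and $(z,\beta)$ is special.

\emph{Case 3: all segments of the block have gains in $[2^{-K},2^K]$.} By~\eqref{eq:nomerge}, any two consecutive steps of the block contain an unbalanced arc. Consider the $N/2+1$ vertices $v_t$ at which the block is cut into pairs of steps. One vertex occurs more than $N/(2n)$ times among them. Its occurrences delimit consecutive closed walks $U_1,\dots,U_s$ with $s \geq N/(4n)$. Each of them contains an unbalanced arc and therefore has a gain different from $1$.

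At least $N/(8n)$ of these walks have at most $8n$ steps. If all gains were less than $1$, then by~\eqref{eq:baker} the gain of $U_1 \cdots U_s$ would be at most
$$\exp\Big(-\frac{N}{8n}(8nK)^{-\kappa}\Big) = e^{-K} < 2^{-K},$$
contrary to the assumption of this case. So one of the closed walks, say $U$, has a gain $\lambda>1$, and $\ln \lambda \geq (NK)^{-\kappa}$ by~\eqref{eq:baker}.

Write $U=U'U''$, where $U'$ is an initial segment of least gain, and let $(z,\beta)$ be the visit between the two parts. The value at the end of $U$ is at least the value at its start. By monotonicity, the closed walk $\tilde U := U''U'$ at $z$ satisfies $f_{\tilde U}(\beta) \geq \beta$. All initial segments of $\tilde U$ have gain at least $1$, so $\mu(\tilde U) = \lambda$. Lemma~\ref{lem:error} yields
$$y_z \geq f_{\tilde U}(y_z) \geq \beta + \lambda(y_z-\beta) - (N+1)M\lambda.$$
Thus $y_z - \beta \leq (N+1)M\lambda/(\lambda-1) \leq D$. This proves the claim.

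\medskip
By~\eqref{eq:visit}, a visit in a step $W_t$ with $t \geq N+2$ has $x^N_z < \beta \leq y_z$. So at most $n(2D+1)$ pairs $(z,\beta)$ occur as special visits in these steps. Again by~\eqref{eq:visit}, each pair occurs in at most two steps. Hence there are at most $2n(2D+1)$ disjoint blocks, and
$$T \leq N+1+N\big(2n(2D+1)+1\big) \leq 9nND. \qedhere$$
\end{proof}

\begin{theorem}\label{thm:linear}
Let $H$ be harmonic. It can be decided in polynomial time whether a given $H$-system has a solution in a given box.
\end{theorem}
\begin{proof}
Run at most $9nND+1$ rounds, using Lemma~\ref{lem:round}. Accept if the vector stays in the box and becomes stationary. By Lemma~\ref{lem:convergence} this happens whenever the box contains a solution.
\end{proof}

\section{An algorithm for median-closed constraints}
\label{sect:alg}
Let $\Phi$ be an instance of $\Csp(\Gamma)$ for a median-closed structure $\Gamma$. We associate with $\Phi$ a monotone system with vertices $x$ and $-x$ for each variable $x$. Every constraint contributes one arc for each of its propagation functions. For a vector $y$, define $y^*$ by $y^*_v := -y_{-v}$. By~\eqref{eq:dual} the system is \emph{symmetric}: if $y$ is a solution, then so is $y^*$. By Proposition~\ref{prop:syntax}, the solutions of $\Phi$ correspond to the solutions with $y=y^*$.

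The two procedures of this section work for every symmetric system whose functions can be evaluated in polynomial time. They need a number $B$ and, for each vertex, a partition of $\{-B,\dots,B\}$ into intervals, called \emph{cells}. They also need a \emph{box test}. Given a set $E'$ of arcs and a box whose sides are contained in cells, this test decides whether the subsystem $E'$ has a solution in the box.

\subsection{Least Solutions}
The procedure LEAST is shown in Figure~\ref{fig:least}. For an arc $e$ from $v$ to $w$ we write $l[e,\alpha]$ for the least vector $l' \geq l$ with $l'_v \geq \alpha$ and $l'_w \geq f_e(\alpha)$. It may have an entry $+\infty$.

\begin{figure}[h]
\fbox{
\begin{tabular}{l}
// Input: a monotone system with arc set $E$, and a vector $l$ with entries at least $-B$. \\
// Task: find the least solution $y \geq l$, or fail if there is none with entries at most $B$. \\
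\\
01: If some entry of $l$ exceeds $B$, fail. \\
02: For each $v$, let $u_v$ be the upper end of the cell that contains $l_v$. \\
03: If $E$ has a solution in $[l,u]$, return the least one. \\
04: Let $E' := E$. \\
05: While $l \leq u$: \\
06: \hspace{.5cm} Remove an arc $e$ from $E'$; let $v$ be its tail. \\
07: \hspace{.5cm} Let $\alpha \geq l_v$ be least such that $E'$ has no solution in $[\,l[e,\alpha],u\,]$. \\
08: \hspace{.5cm} Replace $l$ by $l[e,\alpha]$. \\
09: Go to line 01.
\end{tabular}
}
\caption{The procedure LEAST.}
\label{fig:least}
\end{figure}

{\bf Correctness of LEAST.} Whenever line 05 is reached, $E'$ has no solution in $[l,u]$. In particular, if $l \leq u$, then $E'$ is non-empty. The number $\alpha$ in line 07 exists and is at most $u_v+1$.

We claim that line 08 does not lose any solution $y \geq l$ of the whole system. It suffices to show that $y_v \geq \alpha$. Suppose that $\beta := y_v < \alpha$. Then the reduced set $E'$ has a solution $y'$ in $[\,l[e,\beta],u\,]$. Since $y$ satisfies $e$, also $y \geq l[e,\beta]$. Hence $\min(y,y')$ is a solution of $E'$ in the same box. Its $v$-coordinate is $\beta$, so it satisfies $e$ as well. This contradicts the fact that $E' \cup \{e\}$ has no solution in $[l,u]$.

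Thus failure in line 01 is justified. The vector returned in line 03 is the least solution above the input, because the solutions are preserved by $\min$. \qed

\medskip
{\bf Running time.} Lines 03 and 07 are carried out by binary search with the box test. The inner loop removes an arc in each iteration. When it ends, some entry of $l$ has left its cell for good. So the number of box tests is polynomial in the size of the system, the number of cells, and $\log B$. \qed

\subsection{Choosing Bounds}
Call a vector $l$ \emph{consistent} if it is a solution of the monotone system and $l \leq l^*$. The procedure SOLVE is shown in Figure~\ref{fig:solve}.

\begin{figure}[h]
\fbox{
\begin{tabular}{l}
// Input: a symmetric monotone system. \\
// Task: find a solution with $y=y^*$, if there is one with entries in $\{-B,\dots,B\}$. \\
\\
01: Apply LEAST to $(-B,\dots,-B)$. \\
02: If this gives a consistent vector, call it $l$; otherwise answer `No'. \\
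03: While $l_v < l^*_v$ for some vertex $v$: \\
04: \hspace{.5cm} Let $\alpha := \lfloor (l_v+l^*_v)/2 \rfloor$. \\
05: \hspace{.5cm} Apply LEAST to $l$ with $l_v$ raised to $\alpha+1$, and to $l$ with $l_{-v}$ raised to $-\alpha$. \\
06: \hspace{.5cm} If one of the results is consistent, replace $l$ by it; otherwise answer `No'. \\
07: Return $l$.
\end{tabular}
}
\caption{The procedure SOLVE.}
\label{fig:solve}
\end{figure}

{\bf Correctness of SOLVE.} A vector returned in line 07 is a solution with $l=l^*$. Conversely, let $y=y^*$ be a solution with entries in $\{-B,\dots,B\}$. Every solution $l \leq y$ is consistent, since $l \leq y = y^* \leq l^*$. So the answer in line 02 is not `No'.

Now let $l$ be the current consistent vector, and put $y' := \median(l,y,l^*)$. By symmetry $l^*$ is a solution, and hence so is $y'$. Moreover, $y' = (y')^*$ and $l \leq y' \leq l^*$. We have $y'_v \geq \alpha+1$ or $y'_{-v} \geq -\alpha$. Therefore one of the calls in line 05 returns a solution below $y'$, and this solution is consistent. So the answer in line 06 is not `No' either. \qed

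\medskip
{\bf Running time.} Each iteration halves one of the intervals $[l_v,l^*_v]$ and enlarges none. So there are $O(|V| \log B)$ calls of LEAST. \qed

\subsection{The Box Test}
\begin{theorem}\label{thm:tractable}
Let $\Gamma$ be semilinear and median-closed. If $H(\Gamma)$ is harmonic, then $\Csp(\Gamma)$ is in P.
\end{theorem}
\begin{proof}
Choose a constant $L \geq 1$ such that, on each of the rays $\alpha \geq L$ and $\alpha \leq -L$, every propagation function $f$ of $\Gamma$ is either constant or satisfies an identity $f(\alpha+P)=f(\alpha)+Q$ with $P,Q>0$. In the latter case we also require $f(L)>0$ on the first ray and $f(-L)<0$ on the second. Let $B \geq L$ be a number of polynomial bit size such that the instance, if satisfiable, has a solution with entries in $\{-B,\dots,B\}$. The cells are the \emph{high} cell $\{L,\dots,B\}$, the \emph{low} cell $\{-B,\dots,-L\}$, and the singletons between them. It remains to implement the box test.

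Consider an arc from $v$ to $w$ with function $f$. If $f$ is constant on the cell of $v$, the arc amounts to a lower bound on $w$. If the cell of $w$ is a singleton, it amounts to an upper bound on $v$. In both cases we shrink the box and drop the arc. Of the other arcs, those from a high cell to a low cell are never satisfied, and those from a low cell to a high cell always are.

The remaining arcs join two high cells or two low cells. On the cell of its tail, the function of such an arc agrees with a non-decreasing function $\tilde f$ that satisfies $\tilde f(\alpha+P) = \tilde f(\alpha)+Q$ on all of $\Z$. We have
$$\tilde f(\alpha) = \max_{0 \leq i < P} \Big( Q \Big\lfloor \frac{\alpha-i}{P} \Big\rfloor + \tilde f(i) \Big),$$
where the maximum is attained at $i \equiv \alpha \pmod P$. So the arc can be replaced by the inequalities
$$z_i \geq \frac{y_v-i-P+1}{P}, \qquad y_w \geq Qz_i + \tilde f(i) \qquad (0 \leq i<P)$$
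with new integer variables $z_i$. These can be confined to ranges of polynomial bit size.

Let $H'$ be the graph defined like $H(\Gamma)$, but from the slopes at $-\infty$. It arises from $H(\Gamma)$ by reversing the arcs, inverting the labels, and exchanging the two vertices, so it is harmonic. Form the disjoint union of $H(\Gamma)$ and $H'$, and subdivide each arc with label $Q/P$ into arcs with labels $1/P$ and $Q$. The resulting graph $H$ is harmonic, because a non-empty closed walk at a new vertex can be rotated to a closed walk at the tail of the subdivided arc. The inequalities above form an $H$-system, and Theorem~\ref{thm:linear} applies.
\end{proof}

The same procedures handle constraints whose numbers are part of the input. Following~\cite{Median}, a \emph{bend} is a formula
$$X \leq d \ \vee \ aX+a'Y \leq c \ \vee \ Y \leq d',$$
where $X,Y$ are variables or negated variables, $a,a'$ are positive integers, and disjuncts may be omitted. Its \emph{slope} is $a/a'$, or $1$ if the middle disjunct is omitted.

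\begin{theorem}\label{thm:bends}
Fix an integer $b \geq 2$. Satisfiability over $\Z$ of a conjunction of bends whose slopes are of the form $b^k$ with $k \in \Z$ can be decided in polynomial time, with all numbers given in binary.
\end{theorem}
\begin{proof}
A bend gives an arc from $X$ to $-Y$ whose function is $-\infty$ for $\alpha \leq d$ and is
$$\min\big(\lceil (a\alpha-c)/a' \rceil,\, -d'\big)$$
for $\alpha>d$; the terms belonging to omitted disjuncts are dropped. It gives an analogous arc from $Y$ to $-X$. The system is symmetric, and its solutions with $y=y^*$ are the solutions of the formula. We can again take $B$ of polynomial bit size.

Cut the range of each vertex at the at most two points where the function of an outgoing arc changes its form. On a cell, each arc is then a bound or an inequality $y_w \geq b^k y_v + c'$. For $k \geq 0$ we replace this inequality by $k$ multiplications by $b$, followed by an addition. For $k<0$ we first add $\lceil b^{-k}c' \rceil$ and then divide $|k|$ times by $b$, rounding up. Both replacements are exact. We obtain an $H$-system for the harmonic graph with one vertex and loops labelled $1$, $b$, and $1/b$. Now Theorem~\ref{thm:linear} provides the box test.
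\end{proof}

In this last application all arcs are balanced, so Baker's theorem is not needed.

\section{Limits of Tractability}
\label{sect:hard}

\subsection{Slopes That Are Not Harmonic}
Fix coprime integers $p>q>1$ and put $\lambda := p/q$. A \emph{layered system} has integer variables, each with a \emph{level} in $\Z$. Its constraints are of two kinds:
\begin{itemize}
\item $x \leq y+c$, where $x$ and $y$ have the same level;
\item $qy-px \leq c$ or $qy-px \geq c$, where the level of $y$ is one more than that of $x$.
\end{itemize}
In both cases $c$ is an integer with $|c| \leq 3p$. The chains in the next proof resemble the expansions in a rational base studied in~\cite{AFS}.

\begin{lemma}\label{lem:layered}
Satisfiability of layered systems is NP-hard.
\end{lemma}
\begin{proof}
We first build some gadgets on variables of level $0$. The index of an auxiliary variable is its level.

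\emph{Congruences.} The chain $x_0=x$, $qx_{i+1}=px_i$ for $0 \leq i<j$ is solvable if and only if $q^j$ divides $x$. The same chain for $-j \leq i<0$ is solvable if and only if $p^j$ divides $x$.

\emph{Incongruences.} Put $v_0=w_0=x$, and require
$$v_{i+1} \geq \lfloor \lambda v_i \rfloor, \qquad w_{i+1} \leq \lceil \lambda w_i \rceil \quad (0 \leq i<j), \qquad v_j<w_j.$$
The first two conditions read $qv_{i+1}-pv_i \geq 1-q$ and $qw_{i+1}-pw_i \leq q-1$. If $q^j$ divides $x$, they force $v_j \geq \lambda^j x \geq w_j$. Otherwise $\lambda^j x$ is not an integer, and choosing equality in them gives $v_j < \lambda^j x < w_j$. So the gadget expresses $x \not\equiv 0 \pmod{q^j}$.

\emph{Translations.} For an integer $a$, add $t_i := \lfloor a\lambda^i \rfloor$ to all variables of level $i$ in one of these gadgets. Since $|qt_{i+1}-pt_i|<p$, the constants remain admissible. Hence we can express $x \equiv a$ modulo $p^j$ or $q^j$, and $x \not\equiv a$ modulo $q^j$.

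\emph{Two residues.} We can express that $x$ is congruent to $a$ or to $a'$ modulo $q^j$. For each $1 \leq i \leq j$, exclude those classes modulo $q^i$ that agree with $a$ or $a'$ modulo $q^{i-1}$, but with neither of them modulo $q^i$. This takes at most $2qj$ incongruences.

\emph{Proximity.} Given $r \geq 1$, let $j \geq 0$ be least with $\lambda^j \geq r$. Put $x_0=x$ and require $0 \leq qx_{-i}-px_{-i-1} \leq p-1$ for $0 \leq i<j$. This says that $x_{-i-1} = \lfloor x_{-i}/\lambda \rfloor$, so
$$0 \leq \lambda^{-j}x - x_{-j} < \frac{\lambda}{\lambda-1} \leq p.$$
Do the same for $y$, and require $|x_{-j}-y_{-j}| \leq p+1$. Write $x \approx_r y$ for the relation defined in this way. Then
$$|x-y| \leq r \quad \Longrightarrow \quad x \approx_r y \quad \Longrightarrow \quad |x-y| \leq 3p^2r.$$

All gadgets are constructed in time polynomial in the exponent $j$ and the bit size of the parameters.

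We now reduce from Subset Sum, with non-negative weights $s_0,\dots,s_{n-1}$ and target $t \geq 0$. Let $B$ be the least power of $p$ that exceeds $t+\sum_i s_i$, and let $A$ be the least power of $q$ that exceeds $(3p^2+1)B$. Since $A$ is invertible modulo $B$, we can compute $0 \leq a_i<B$ with $a_iA^i \equiv s_i \pmod B$. On variables $X_0,\dots,X_n$ of level $0$ impose
\begin{align*}
& X_0 \equiv t \pmod B, \qquad X_n \equiv 0 \pmod B, \qquad X_n \equiv 0 \pmod{A^n}, \\
& X_i \equiv 0 \text{ or } a_iA^i \pmod{A^{i+1}}, \qquad X_i \approx_{BA^i} X_{i+1} \qquad (0 \leq i<n).
\end{align*}
If $\sum_{i \in I} s_i = t$, then $X_j := \sum_{i \in I,\, i \geq j} a_iA^i$ is a solution.

Conversely, in any solution $X_{i+1}$ is divisible by $A^{i+1}$. So there is $\varepsilon_i \in \{0,1\}$ such that $X_i-X_{i+1}-\varepsilon_ia_iA^i$ is divisible by $A^{i+1}$. The absolute value of this number is at most $(3p^2+1)BA^i < A^{i+1}$, so it is zero. Summing over $i$ gives $t \equiv \sum_i \varepsilon_is_i \pmod B$. By the choice of $B$, the two sides are equal.
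\end{proof}

\begin{theorem}\label{thm:hard}
Let $\Gamma$ be a semilinear expansion of $\Gamma_0$. If $H(\Gamma)$ is not harmonic, then $\Csp(\Gamma)$ is NP-hard.
\end{theorem}
\begin{proof}
Some vertex of $H(\Gamma)$ has closed walks with gains $\lambda=p/q$ and $1/\lambda$, where $p>q>1$ are coprime. After reflecting all relations in the origin if necessary, this vertex is $+$.

Compose the pp-definable relations $\tau y \geq f_{X,Y}(\sigma x)$ along the first walk. We obtain a pp-definable relation which, for $x \geq L$, has the form $y \geq f(x)$ with $f(x+P)=f(x)+\lambda P$. Here $L$ and $P$ are constants, and $\lambda P$ is an integer.

Let $\alpha_0$ maximise $f(\alpha)-\lambda\alpha$ over $\alpha \geq L$. For a fixed rational $c$ and $0 \leq i<P$, put
$$f_i(x) := f(x+\alpha_0-i)-f(\alpha_0)+\lceil \lambda i+c \rceil.$$
For $x \geq P$, the number $f_i(x)$ is an integer that is at most $\lambda(x-i)+\lceil \lambda i+c \rceil < \lambda x+c+1$. Hence $f_i(x) \leq \lceil \lambda x+c \rceil$, with equality if $x \equiv i \pmod P$. So, for $x \geq P$, the conjunction of the pp-definable conditions $y \geq f_i(x)$ is equivalent to $y \geq \lambda x+c$. The same argument applies to $1/\lambda$. Consequently there is a constant $L'$ such that each of the finitely many constraints of layered systems, restricted to values at least $L'$, is pp-definable in $\Gamma$.

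This restriction does not affect satisfiability. Given a solution of a layered system, add $h\lambda^i$ to all variables of level $i$, where $h$ is a large multiple of a sufficiently high power of $pq$. The result is a solution with all entries at least $L'$. The statement now follows from Lemma~\ref{lem:layered}.
\end{proof}

\subsection{Relations That Are Not Median-Closed}
\begin{proposition}\label{prop:three}
Let $\Gamma$ be an expansion of $\Gamma_0$. If none of $\median$, $\min$, and $\max$ is a polymorphism of $\Gamma$, then $\Csp(\Gamma)$ is NP-hard.
\end{proposition}
\begin{proof}
Suppose that one of the three operations, applied to tuples of a relation $R$, gives a tuple $m \notin R$. Call these tuples the \emph{witnesses}, and let $L$ bound the absolute values of their entries. Consider vectors $t$ indexed by the signed coordinates $X$. Call $t$ \emph{feasible} if some $r \in R$ has $X(r) \leq t_X$ for all $X$.

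The vector $(X(m))_X$ is infeasible. Choose an infeasible $t$ that is maximal subject to $X(m) \leq t_X \leq L$ for all $X$, and put $J := \{X \mid t_X<L\}$. Increasing any one entry of $t$ in $J$ by $1$ makes $t$ feasible.

For a subset of $J$, introduce variables $z_X \in \{0,1\}$. Replace $t_X$ by $t_X+z_X$ if $X$ is positive, and by $t_X+1-z_X$ if $X$ is negative. Feasibility is then a pp-definable condition on the $z_X$. It is equivalent to the Boolean clause that contains $z_X$ for positive $X$ and $\neg z_X$ for negative $X$.

Since $t$ is infeasible, no witness satisfies all the bounds $X(r) \leq X(m)$ with $X \in J$.
\begin{itemize}
\item For $\median$, each bound is satisfied by two of the three witnesses. So $|J| \geq 3$, and we obtain a clause with three literals.
\item For $\max$, each bound with positive $X$ is satisfied by both witnesses, and each other bound by at least one. So $J$ contains two negative coordinates, and we obtain $\neg z \vee \neg z'$.
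\item For $\min$ we obtain $z \vee z'$ in the same way.
\end{itemize}
The last two clauses define Boolean negation. Together with the first they express 3-SAT.
\end{proof}

\subsection{The Dichotomy}
\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a semilinear expansion of $\Gamma_0$ that is median-closed, or is preserved by neither $\min$ nor $\max$. If $\Gamma$ is median-closed and $H(\Gamma)$ is harmonic, then $\Csp(\Gamma)$ is in P. Otherwise $\Csp(\Gamma)$ is NP-complete.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:tractable}, Theorem~\ref{thm:hard}, and Proposition~\ref{prop:three} with membership in NP.
\end{proof}

\begin{corollary}\label{cor:utvpi}
Let $\Gamma$ be any semilinear structure that contains the relations $x \leq y$, $y=x+1$, and $x+y=0$. Let $S$ be the multiplicative monoid generated by the labels of $H(\Gamma)$. If $\Gamma$ is median-closed and every invertible element of $S$ is an integer or the reciprocal of an integer, then $\Csp(\Gamma)$ is in P. Otherwise $\Csp(\Gamma)$ is NP-complete.
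\end{corollary}
\begin{proof}
The formula $x+x=0$ defines $\{0\}$, so we may assume that $\Gamma$ expands $\Gamma_0$. The relation $x+y=0$ is preserved by neither $\min$ nor $\max$. It joins the vertices of $H(\Gamma)$ in both directions by arcs with label $1$, so $S$ is the set of gains of the closed walks at either vertex.
\end{proof}

\begin{corollary}\label{cor:coefficients}
Let $A$ be a finite set of positive integers with $1 \in A$. Consider integer feasibility of systems of inequalities $\pm ax \pm a'y \leq c$ with $a,a' \in A$. If $A$ consists of powers of one integer, this problem is in P, with the constants $c$ in binary. Otherwise it is NP-complete, even with $|c| \leq 1$.
\end{corollary}
\begin{proof}
The first part follows from Theorem~\ref{thm:bends}. For the second, apply Corollary~\ref{cor:utvpi}. Here $S$ is the group generated by $A$. As in Lemma~\ref{lem:gains}, a group that contains only integers and their reciprocals consists of the powers of one integer.
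\end{proof}

\section{Conclusion and Open Problems}
\label{sect:open}
Median-closed semilinear constraints are always tractable over the rationals. We have shown that over the integers, in the presence of difference constraints and bounds, their complexity is decided by the multiplicative structure of their slopes. This yields a complete classification of the semilinear extensions of UTVPI.

Among the semilinear expansions of $\Gamma_0$, our results leave those with a harmonic slope graph that are preserved by $\min$ or $\max$ but not by $\median$. We also do not treat median-closed languages in which $\Gamma_0$ is not pp-definable. Theorem~\ref{thm:tractable} still applies to them, but the hardness proof uses order and translations. A classification for languages with both rational and integer variables would be a common extension of Theorem~\ref{thm:dichotomy} and of the result in~\cite{Median}.

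Finally, the degree of the polynomial in Theorem~\ref{thm:tractable} depends on $\Gamma$ through Baker's constant. It would be interesting to know whether this dependence can be removed.

\end{document}
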